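\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\begin{document}

\title[A short proof of the decomposition theorem]{A short proof of the decomposition theorem for multicorrelation sequences}
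\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every multicorrelation sequence of a measure preserving $\Z^d$-action, with multivariable polynomial iterates, is a uniform limit of nilsequences of bounded step plus a nullsequence. This contains the decomposition theorem of Donoso, Ferr\'e Moragues, Koutsogiannis and Sun, and needs none of its ergodicity assumptions. The argument simplifies a recent one of Andreevski and Hern\'andez for iterates in one variable, which rests on theorems of Walsh and Frantzikinakis. We use neither theorem. The norm convergence that is required comes from a brief compactness argument, and the only deep input is the Host--Kra structure theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Splitting multicorrelation sequences}
Let $(X,\mathcal{B},\mu,(T_g)_{g\in\Z^d})$ be a \emph{$\Z^d$-system}, that is, a measure preserving action of $\Z^d$ on a probability space. Polynomials $p_1,\dots,p_k\colon\Z^L\to\Z^d$ and functions $f_0,\dots,f_k\in L^\infty(\mu)$ determine the \emph{multicorrelation sequence}
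\begin{equation}\label{E:corr}
a(n)=\int_X f_0\cdot T_{p_1(n)}f_1\cdots T_{p_k(n)}f_k\,d\mu,\qquad n\in\Z^L.
\end{equation}
The model case is $\int_X f_0\cdot T^nf_1\,d\mu$, which is the Fourier transform of a complex measure on the circle. The atoms of this measure contribute an almost periodic sequence. By Wiener's lemma, what remains is a \emph{nullsequence}: a bounded sequence $\eta$ such that the averages of $|\eta|^2$ tend to $0$ along every F\o lner sequence.

Bergelson, Host and Kra \cite{BHK} found the analogue for the iterates $n,2n,\dots,kn$ of one ergodic transformation, in which uniform limits of nilsequences take the place of almost periodic sequences. Leibman then treated polynomial iterates \cite{L3} and non-ergodic transformations \cite{L4}. These proofs replace the system by a nilfactor, a reduction that is not available for general commuting transformations. This led to the following question.

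\begin{question}[{cf.\ \cite[Question~2]{KLMR}}]\label{Q}
When is \eqref{E:corr} the sum of a uniform limit of nilsequences and a nullsequence?
\end{question}

Frantzikinakis \cite{F}, and Frantzikinakis and Host \cite{FH} for several variables, proved an approximate version in which the error is small in mean square but need not be null. Exact decompositions under ergodicity assumptions were obtained by Ferr\'e Moragues \cite{FM} and then, assuming much less, by Donoso, Ferr\'e Moragues, Koutsogiannis and Sun \cite{DFKS}. The ergodicity assumptions were later removed for pairwise independent polynomials by Frantzikinakis and Kuca \cite{FK}, and for linear iterates by Leng \cite{Leng}. Most recently, Andreevski and Hern\'andez \cite{AH} removed them for all polynomials in one variable, even for actions of nilpotent groups.

\subsection{The existing proofs}
The proof in \cite{DFKS} shows that a nilfactor of $X$ is characteristic for \eqref{E:corr}. It follows the coefficients of the polynomials through a PET induction, merges the resulting seminorms by the concatenation theorem of Tao and Ziegler \cite{TZ}, and applies the Host--Kra structure theorem. It ends with Leibman's theorem on polynomial orbits of subnilmanifolds. The later quantitative versions of this seminorm estimate \cite{KKL,DKKST} also use coefficient tracking and concatenation.

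The argument of \cite{AH} is much shorter, and is the closest to ours. It splits $L^2(\mu)$ using limits of multiple averages weighted by multicorrelation sequences, and inducts on Walsh's notion of complexity. Two substantial results enter. Walsh's norm convergence theorem \cite{W} provides the limits, and the approximate decomposition of \cite{F} converts the weights into nilsequences. The theorem in \cite{AH} is stated for $L=1$ and without a bound on the step.

In this article we keep the Hilbert space splitting of \cite{AH}, but use nilsequences as weights from the start. Two propositions with short direct proofs then replace the two quoted results. The resulting proof covers every $L$ and bounds the step, as the theorem of \cite{DFKS} requires.

\section{Main results}

\subsection{Splitting results}
We first recall the theorem of \cite{DFKS}. The \emph{leading form} of a nonzero polynomial $\Z^L\to\Z^d$ is its homogeneous part of highest degree.\footnote{Polynomials take values in $\Z^d$, but may have coefficients in $\Q^d$. Degree means total degree.} Nilsequences are defined in Section~\ref{S:background}.

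\begin{definition}
Put $p_0=0$. The polynomials $p_1,\dots,p_k$ are \emph{essentially distinct} if $p_i-p_j$ is non-constant whenever $0\le i<j\le k$. In that case, $G_{i,j}$ denotes the group of integer points in the $\Q$-span of the coefficients of the leading form of $p_i-p_j$.
\end{definition}

\begin{theorem}[{\cite[Theorem~2.2]{DFKS}}]\label{T:DFKS}
For $d,k,K,L\in\N$ there is $D\in\N$ with the following property. Let $p_1,\dots,p_k\colon\Z^L\to\Z^d$ be essentially distinct polynomials of degree at most $K$, and consider a $\Z^d$-system on which every $G_{i,j}$ acts ergodically. Then, for all $f_0,\dots,f_k\in L^\infty(\mu)$, the sequence \eqref{E:corr} is the sum of a uniform limit of $D$-step nilsequences and a nullsequence.
\end{theorem}

We prove it in the following stronger form.

\begin{theorem}[Decomposition theorem]\label{T:main}
For $k,K\in\N$ there is $D=D(k,K)\in\N$ with the following property. For all $d,L\in\N$, all polynomials $p_1,\dots,p_k\colon\Z^L\to\Z^d$ of degree at most $K$, every $\Z^d$-system and all $f_0,\dots,f_k\in L^\infty(\mu)$, the sequence \eqref{E:corr} is the sum of a uniform limit of $D$-step nilsequences and a nullsequence. For $K=1$ one can take $D=k$.
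\end{theorem}

\begin{example}
For commuting $T_1,T_2$, consider
\[
a(n_1,n_2)=\int_X f_0\cdot T_1^{n_1n_2}f_1\cdot T_2^{n_1^2+n_2}f_2\,d\mu .
\]
Theorem~\ref{T:DFKS} applies when $T_1$ and $T_2$ are ergodic. Theorem~\ref{T:main} applies to every such pair.
\end{example}

The discovery that ergodicity can be dropped for arbitrary polynomials belongs to \cite{AH}; the contribution here is the proof. We do not reprove the seminorm estimate or the joint ergodicity results of \cite{DFKS}, and we consider only abelian actions.

\subsection{Strategy of the paper}
Write $a(n)=\langle u_n,f\rangle$, where $u_n=\prod_{j=1}^kT_{p_j(n)}f_j$ and $f=\overline{f_0}$. For each $h$, the sequence $n\mapsto\langle u_n,u_{n+h}\rangle$ is a simpler multicorrelation sequence. The classical PET induction shows that a bounded number of such steps leads to constants. This is all that we need to know about the polynomials. From this recursive description we derive two facts.
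\begin{enumerate}
\item[(I)] For every nilsequence $\psi$, the averages of $\psi(n)u_n$ converge in norm along all F\o lner sequences (Proposition~\ref{P:conv}).
\item[(II)] If $a$ is orthogonal to all $D$-step nilsequences, then $a$ is null (Proposition~\ref{P:null}).
\end{enumerate}
By (II), the component of $f$ orthogonal to the limits in (I) contributes a nullsequence. By (I), the contribution of such a limit is uniformly close to a finite average of simpler sequences multiplied by nilsequences, and induction applies. This last step is the idea taken from \cite{AH}.

The main saving is in the proof of (I). Suppose that $\psi=1$, and let $F,F'$ be two weak limits of averages of $u_n$. By compactness, $n\mapsto\langle u_n,F\rangle$ is an integral of simpler sequences, so by induction its averages have only one limit. Hence $\langle F,F\rangle=\langle F',F\rangle$, and by symmetry $F=F'$. The same statement in $2L$ variables turns weak convergence into norm convergence.

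Section~\ref{S:background} lists the results that we quote, and Section~\ref{S:PET} contains the PET induction. We prove (I) and (II) in Section~\ref{S:subspace}, and Theorem~\ref{T:main} in Section~\ref{S:proof}.

\subsection{Notation}
We write $\N_0=\N\cup\{0\}$, $B_N=\{1,\dots,N\}^L$, $T_gf=f\circ T_g$ and $\E_{n\in I}=\frac1{|I|}\sum_{n\in I}$. Inner products are linear in the first variable. A \emph{F\o lner sequence} is a sequence of finite nonempty sets $I_N\subseteq\Z^L$ such that $|(t+I_N)\triangle I_N|/|I_N|\to0$ for every $t\in\Z^L$.

A bounded sequence $(v_n)_{n\in\Z^L}$ in $\C$, or in a Hilbert space, \emph{has mean} $F$ if $\E_{n\in I_N}v_n\to F$ in norm for every F\o lner sequence. We then write $F=\E_{n\in\Z^L}v_n$. Arbitrary translates of the boxes $B_N$ form a F\o lner sequence, so in this case
\begin{equation}\label{E:uniform}
\lim_{N\to\infty}\ \sup_{n\in\Z^L}\bigl\|\E_{h\in B_N}v_{n+h}-F\bigr\|=0.
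\end{equation}
The \emph{autocorrelations} of a sequence $v$ in a Hilbert space are the scalar sequences
\[
\partial_hv(n)=\langle v_n,v_{n+h}\rangle,\qquad h\in\Z^L.
\]

\section{Background material}\label{S:background}

\subsection{Nilsystems and nilsequences}
Let $G$ be a nilpotent Lie group of step at most $s$, let $\Gamma$ be a discrete cocompact subgroup, and let $n\mapsto b_n$ be a homomorphism $\Z^L\to G$. The space $Y=G/\Gamma$ with the maps $S_ny=b_ny$ is an \emph{$s$-step nilsystem}. For $\Psi\in C(Y)$ and $y\in Y$, the sequence $\psi(n)=\Psi(S_ny)$ is an \emph{$s$-step nilsequence}. The $0$-step nilsequences are the constants. Taking products of nilsystems shows that the $s$-step nilsequences form an algebra, which is invariant under translation and conjugation.

We use three classical properties of a nilsystem.
\begin{enumerate}
\item[(N1)] Every nilsequence has a mean.
\item[(N2)] For every $y\in Y$ and every neighbourhood $U$ of $y$, the set $\{n\colon S_ny\in U\}$ is syndetic.
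\item[(N3)] For every $y\in Y$ and every sequence $(t_i)$ in $\Z^L$, there is $y_0\in Y$ such that $S_{t_i}y_0\to y$ along a subsequence.
\end{enumerate}
For (N1), see \cite{L2}. The other two hold because nilsystems are distal \cite{L1}. Indeed, in a distal system every point is uniformly recurrent, and the closure of $\{S_n\}$ in the compact space $Y^Y$ is a group of bijections (Ellis \cite{E}; see \cite[Chapter~5]{Aus}). To get (N3), take a cluster point $\tau\in Y^Y$ of $(S_{t_i})$ and put $y_0=\tau^{-1}(y)$.

Let $\cA_s$ be the set of sums $\psi+\eta$, where $\psi$ is a uniform limit of $s$-step nilsequences and $\eta$ is a nullsequence. The next lemma is from \cite{L4}; we include its proof.

\begin{lemma}\label{L:closed}
The set $\cA_s$ is a closed subalgebra of $\ell^\infty(\Z^L)$.
\end{lemma}

\begin{proof}
The nullsequences form a closed ideal, so $\cA_s$ is an algebra. Let $\psi$ be a nilsequence, $\eta$ a nullsequence and $c<\|\psi\|_\infty$. By (N2), the set where $|\psi|>c$ is syndetic, so $|\eta|$ takes arbitrarily small values on it. Hence $\|\psi\|_\infty\le\|\psi+\eta\|_\infty$, and this inequality extends to uniform limits of nilsequences. Consequently, if $(\psi_i+\eta_i)$ is a Cauchy sequence in $\cA_s$, then $(\psi_i)$ and $(\eta_i)$ are both Cauchy.
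\end{proof}

\subsection{Host--Kra seminorms and the structure theorem}
Let $(\sigma_n)_{n\in\Z^L}$ be an action by homeomorphisms on a compact metric space $\Omega$, and let $\nu$ be an ergodic invariant probability measure. For $\phi\in L^\infty(\nu)$, put $\Delta_h\phi=\phi\cdot\overline{\phi\circ\sigma_h}$. The \emph{Host--Kra seminorms} \cite{HK1} are given by
\begin{equation}\label{E:HK}
\nnorm{\phi}_1=\Bigl|\int_\Omega\phi\,d\nu\Bigr|,\qquad
\nnorm{\phi}_{s+1}^{2^{s+1}}=\E_{h\in\Z^L}\nnorm{\Delta_h\phi}_s^{2^s}.
\end{equation}
These means exist, and $\nnorm{\overline\phi}_s=\nnorm{\phi}_s$. The following theorem is due to Host and Kra \cite[Theorem~10.1]{HK1} for $L=1$. For general $L$, see Griesmer \cite{G} or Candela and Szegedy \cite[Theorem~5.12]{CS}.

\begin{theorem}[Structure theorem]\label{T:HK}
Let $s\in\N$ and $\phi\in L^\infty(\nu)$ with $\nnorm{\phi}_{s+1}>0$. Then there are an $s$-step nilsystem $(Y,(S_n)_{n\in\Z^L})$, a measurable map $\pi\colon\Omega\to Y$ with $\pi\circ\sigma_n=S_n\circ\pi$ almost everywhere for all $n$, and $\Psi\in C(Y)$, such that $\int_\Omega\phi\cdot\Psi\circ\pi\,d\nu\neq0$.\footnote{The usual formulation says that the factor $Z_s$, characterized by $\E(\phi\mid Z_s)=0\Leftrightarrow\nnorm{\phi}_{s+1}=0$, is an inverse limit of $s$-step nilsystems. The functions $\Psi\circ\pi$ are therefore dense in $L^2(Z_s)$, which gives the form stated here.}
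\end{theorem}

Both earlier proofs also depend on the structure theorem: \cite{DFKS} directly, and \cite{AH} through \cite{F}.

\section{PET induction}\label{S:PET}

\subsection{The van der Corput lemma}
We need only the basic form of this inequality.

\begin{lemma}\label{L:vdC}
For every bounded sequence $(v_n)_{n\in\Z^L}$ in a Hilbert space and every $H\in\N$,
\[
\limsup_{N\to\infty}\|\E_{n\in B_N}v_n\|^2\le\E_{h,h'\in B_H}\limsup_{N\to\infty}\bigl|\E_{n\in B_N}\partial_{h-h'}v(n)\bigr|.
\]
\end{lemma}

\begin{proof}
The left-hand side does not change if $v_n$ is replaced by $\E_{h\in B_H}v_{n+h}$. By convexity, it is then at most $\limsup_N\E_{n\in B_N}\|\E_{h\in B_H}v_{n+h}\|^2$. Expand the square and shift $n$ in each term.
\end{proof}

\subsection{The van der Corput operation}
We sort sequences by the number of times that we must pass to autocorrelations before reaching constants. A recursion in the same spirit defines Tao's uniformly almost periodic functions \cite{T}.

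\begin{definition}\label{D:M}
A \emph{polynomial product} is a sequence in $L^2(\mu)$ of the form
\[
u_n=T_{q_1(n)}g_1\cdots T_{q_r(n)}g_r,\qquad n\in\Z^L,
\]
for some $d,r\in\N$, some $\Z^d$-system, polynomials $q_j\colon\Z^L\to\Z^d$, and functions $g_j$ bounded by $1$.

Let $\cM_0$ be the set of constant sequences of modulus at most $1$. For $s\in\N$, let $\cM_s$ be the set of sequences $n\mapsto\langle u_n,f\rangle$ such that $u$ is a polynomial product, $\|f\|_{L^2(\mu)}\le1$, and
\[
\partial_hu\in\cM_{s-1}\quad\text{for every }h\in\Z^L.
\]
We denote by $\oM_s$ the closure of $\cM_s$ in the topology of pointwise convergence.
\end{definition}

By induction on $s$, the set $\cM_s$ is invariant under translations and is contained in $\cM_{s+1}$. Its elements are bounded by $1$, so $\oM_s$ is compact and metrizable.

\begin{example}
The autocorrelations of $u_n=T^ng$ are constant, so $\langle T^ng,f\rangle$ lies in $\cM_1$ when $f,g$ are bounded by $1$. For $u_n=T^{n^2}g$ we have $\partial_hu(n)=\langle (T^{2h})^nT^{h^2}\overline g,\overline g\rangle$, which is of the previous form. Hence $\langle T^{n^2}g,f\rangle$ lies in $\cM_2$.
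\end{example}

The general case is Bergelson's PET induction \cite{B}.

\begin{proposition}\label{P:PET}
For $k,K\in\N$ there is $D=D(k,K)\in\N$ such that $\cM_D$ contains every sequence
\begin{equation}\label{E:sym}
a(n)=\int_X\prod_{j=0}^kT_{p_j(n)}f_j\,d\mu
\end{equation}
in which the $p_j\colon\Z^L\to\Z^d$ have degree at most $K$ and the $f_j$ are bounded by $1$. For $K=1$ one can take $D=k$.
\end{proposition}

\begin{proof}
Put $q_j=p_j-p_0$. The \emph{weight} of the tuple $(p_0,\dots,p_k)$ is $w=(w_K,\dots,w_1)$, where $w_e$ is the number of distinct leading forms among the $q_j$ of degree $e$. The lexicographic order on $\N_0^K$ is a well-order, so we may define $s(0,k)=0$ and, for $w\neq0$,
\[
s(w,k)=1+\max\bigl\{s(w',2k)\colon w'\in\{0,\dots,2k\}^K,\ w'<w\bigr\}.
\]
We show by induction on $w$, for all $k$ at once, that $a\in\cM_{s(w,k)}$ whenever the tuple has weight $w$ and at most $k+1$ entries.

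Composing the integrand with $T_{-p_0(n)}$ replaces each $p_j$ by $q_j$. If $w=0$, it follows that $a$ is constant. Otherwise let $J$ be the set of $j$ for which $q_j$ is non-constant. Then $a(n)=\langle u_n,f\rangle$, where
\[
u_n=\prod_{j\in J}T_{q_j(n)}f_j,\qquad f=\prod_{j\notin J}T_{q_j(0)}\overline{f_j}.
\]
For each $h\in\Z^L$, the sequence
\[
\partial_hu(n)=\int_X\prod_{j\in J}T_{q_j(n)}f_j\cdot T_{q_j(n+h)}\overline{f_j}\,d\mu
\]
has the form \eqref{E:sym} with at most $2k$ factors. List first a polynomial $q_i$, $i\in J$, of least degree $e$, and let $w'$ be the weight of the new tuple.

The polynomials $q_j$ and $q_j(\cdot+h)$ have the same leading form. Subtracting $q_i$ does not affect the leading forms of degree greater than $e$. Among those of degree $e$, it cancels one and translates the others by a common form. Thus $w'_{e'}=w_{e'}$ for $e'>e$, and $w'_e=w_e-1$. So $w'<w$, and the induction hypothesis gives $\partial_hu\in\cM_{s(w',2k)}\subseteq\cM_{s(w,k)-1}$. Hence $a\in\cM_{s(w,k)}$.

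Finally, let $D$ be the maximum of $s(w,k)$ over $w\in\{0,\dots,k\}^K$. When $K=1$, the recursion gives $s(w,k)\le w$.
\end{proof}

The Hilbert space part of Definition~\ref{D:M} survives pointwise limits.

\begin{lemma}\label{L:limit}
Let $s\in\N$ and $a\in\oM_s$. There are vectors $f$ and $u_n$, $n\in\Z^L$, in the closed unit ball of a Hilbert space such that $a(n)=\langle u_n,f\rangle$ for all $n$, and $\partial_hu\in\oM_{s-1}$ for all $h$.
\end{lemma}

\begin{proof}
Write $a$ as a pointwise limit of sequences $\langle u^{(i)}_n,f^{(i)}\rangle$ as in Definition~\ref{D:M}. Along a subsequence, the Gram matrices of the countable families $(f^{(i)},(u^{(i)}_n)_{n\in\Z^L})$ converge entry by entry. The limit is positive semidefinite, so it is the Gram matrix of a family $(f,(u_n)_{n\in\Z^L})$ in some Hilbert space. These vectors have norm at most $1$, we have $a(n)=\langle u_n,f\rangle$, and $\partial_hu$ is the pointwise limit of the sequences $\partial_hu^{(i)}\in\cM_{s-1}$.
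\end{proof}

\section{Finding a characteristic subspace}\label{S:subspace}

The place of a characteristic factor will be taken by a subspace of $L^2(\mu)$, made of the means of $\psi(n)u_n$ for nilsequences $\psi$. The first proposition below shows that these means exist. The second will show that vectors orthogonal to them are negligible.

\begin{proposition}[Existence of weighted means]\label{P:conv}
If $u$ is a polynomial product and $\psi$ is a nilsequence, then $(\psi(n)u_n)_{n\in\Z^L}$ has a mean in $L^2(\mu)$.
\end{proposition}

\begin{proposition}[A criterion for nullsequences]\label{P:null}
Let $s\in\N$ and $a\in\cM_s$. If $\psi a$ has mean $0$ for every $s$-step nilsequence $\psi$, then $a$ is a nullsequence.
\end{proposition}

\subsection{Existence of weighted means}
The statement of Proposition~\ref{P:conv} is known. For $\psi=1$ it is Walsh's theorem \cite{W}, in the F\o lner form of Zorin-Kranich \cite{ZK}, and nilsequence weights are treated in \cite{F,FH}. Our proof shares with Walsh's, and with Austin's version of it by couplings \cite{Au}, the principle that correlating with an average of the sequence lowers its complexity. Here we apply it to weak limits only, which is what keeps the argument short.

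\begin{lemma}\label{L:scalar}
For every $s\in\N_0$, every $a\in\oM_s$ and every nilsequence $\psi$, of any step, the sequence $\psi a$ has a mean.
\end{lemma}

\begin{proof}
We induct on $s$. The case $s=0$ is (N1). For $s\ge1$, write $a(n)=\langle u_n,f\rangle$ as in Lemma~\ref{L:limit}, write $\psi(n)=\Psi(S_ny)$ on a nilsystem $Y$, and put $v_n=\psi(n)u_n$.

Suppose that $\E_{n\in I_N}v_n\to F$ weakly, for some F\o lner sequence $(I_N)$. Let $\lambda$ be a weak$^*$ cluster point of the probability measures $\E_{h\in I_N}\delta_{(S_hy,\,\partial_hu)}$ on the compact metrizable space $Y\times\oM_{s-1}$. For each fixed $n$, the F\o lner property gives
\begin{align*}
\langle v_n,F\rangle
&=\lim_{N\to\infty}\E_{h\in I_N}\langle v_n,v_{n+h}\rangle
=\lim_{N\to\infty}\E_{h\in I_N}\psi(n)\,\overline{\Psi(S_nS_hy)}\,\partial_hu(n)\\
&=\int_{Y\times\oM_{s-1}}\psi(n)\,\overline{\Psi(S_nz)}\,b(n)\,d\lambda(z,b).
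\end{align*}
For each $(z,b)$, the integrand is a nilsequence in $n$ times an element of $\oM_{s-1}$, so it has a mean by the induction hypothesis. By dominated convergence, $n\mapsto\langle v_n,F\rangle$ has a mean.

Now suppose also that $\E_{n\in J_N}v_n\to F'$ weakly, for another F\o lner sequence $(J_N)$. Computing the mean of $\langle v_n,F\rangle$ along $(I_N)$ and along $(J_N)$ gives $\langle F,F\rangle=\langle F',F\rangle$. By symmetry, $\langle F',F'\rangle=\langle F,F'\rangle$. Adding these identities gives $\|F-F'\|^2=0$.

Bounded sequences in a Hilbert space have weakly convergent subsequences, and subsequences of F\o lner sequences are F\o lner. Hence the averages of $v$ converge weakly to the same vector along every F\o lner sequence. Taking the inner product with $f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:conv}]
Put $v_n=\psi(n)u_n$. As a function of $(n,n')\in\Z^{2L}$,
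\[
\langle v_n,v_{n'}\rangle=\psi(n)\overline{\psi(n')}\int_Xu_n\cdot\overline{u_{n'}}\,d\mu
\]
is a nilsequence times a sequence of the form \eqref{E:sym}. By Proposition~\ref{P:PET} and Lemma~\ref{L:scalar}, with $2L$ in place of $L$, it has a mean $\gamma$. The product of two F\o lner sequences in $\Z^L$ is a F\o lner sequence in $\Z^{2L}$. So, for any F\o lner sequences $(I_N)$ and $(J_N)$, expanding the square gives
\[
\lim_{N\to\infty}\|\E_{n\in I_N}v_n-\E_{n\in J_N}v_n\|^2=\gamma-\gamma-\gamma+\gamma=0.
\]
Applied to two subsequences of one F\o lner sequence, this shows that the averages along it are Cauchy. It also shows that the limit does not depend on the F\o lner sequence.
\end{proof}

\subsection{A criterion for nullsequences}
Proposition~\ref{P:null} is the qualitative part of the method of Frantzikinakis \cite{F}, and the next lemma is a version of the property he calls anti-uniformity. The use of distality in the proof that follows it is modelled on the inverse theorem for sequences of Host and Kra \cite{HK2}.

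Let $(\Omega,\nu,(\sigma_n)_{n\in\Z^L})$ be as in Section~\ref{S:background}. A point $\omega$ is \emph{generic} if $\E_{n\in B_N}\phi(\sigma_n\omega)\to\int\phi\,d\nu$ for all $\phi\in C(\Omega)$. By the pointwise ergodic theorem, almost every point is generic.

\begin{lemma}\label{L:anti}
If $\omega$ is generic, then for all $s\in\N_0$, $b\in\oM_s$ and $\phi\in C(\Omega)$,
\[
\limsup_{N\to\infty}\bigl|\E_{n\in B_N}\phi(\sigma_n\omega)\,b(n)\bigr|\le\nnorm{\phi}_{s+1}.
\]
\end{lemma}

\begin{proof}
The case $s=0$ follows from genericity. For $s\ge1$, write $b(n)=\langle u_n,f\rangle$ as in Lemma~\ref{L:limit}, and put $v_n=\phi(\sigma_n\omega)u_n$. The left-hand side is at most $\limsup_N\|\E_{n\in B_N}v_n\|$, and
\[
\partial_hv(n)=(\Delta_h\phi)(\sigma_n\omega)\,\partial_hu(n).
\]
By Lemma~\ref{L:vdC}, induction on $s$ and H\"older's inequality, the square of the left-hand side is therefore at most
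\[
\E_{h,h'\in B_H}\nnorm{\Delta_{h-h'}\phi}_s\le\Bigl(\E_{h,h'\in B_H}\nnorm{\Delta_{h-h'}\phi}_s^{2^s}\Bigr)^{1/2^s}.
\]
By \eqref{E:HK} and \eqref{E:uniform}, the last expression tends to $\nnorm{\phi}_{s+1}^2$ as $H\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:null}]
Let $\sigma_t$ denote the shift, $(\sigma_t\omega)(n)=\omega(n+t)$. Let $\Omega\subseteq\oM_s$ be the closure of the orbit of $a$, and put $\phi(\omega)=\omega(0)$, so that $\phi(\sigma_n\omega)=\omega(n)$.

Suppose that $a$ is not null. Then $\E_{n\in I_N}|a(n)|^2$ has a positive limit along some F\o lner sequence. A weak$^*$ cluster point of $\E_{n\in I_N}\delta_{\sigma_na}$ is an invariant probability measure $\nu$ on $\Omega$ with $\int|\phi|^2\,d\nu>0$. Passing to an ergodic component, we may assume that $\nu$ is ergodic. Apply Lemma~\ref{L:anti} to the function $\overline\phi$, taking for $b$ the generic point itself. This gives
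\[
0<\int_\Omega|\phi|^2\,d\nu\le\nnorm{\phi}_{s+1}.
\]
Let $Y,\pi,\Psi$ be given by Theorem~\ref{T:HK}, and put $c=\int\phi\cdot\Psi\circ\pi\,d\nu\ne0$. By the pointwise ergodic theorem there is $\omega\in\Omega$ such that, with $y=\pi(\omega)$,
\[
\lim_{N\to\infty}\E_{n\in B_N}\omega(n)\,\Psi(S_ny)=c.
\]

It remains to pass from $\omega$ to $a$. Choose $t_i\in\Z^L$ with $\sigma_{t_i}a\to\omega$. By (N3), after passing to a subsequence, there is $y_0\in Y$ with $S_{t_i}y_0\to y$. The $s$-step nilsequence $\psi(n)=\Psi(S_ny_0)$ then satisfies, for each $N$,
\[
\E_{n\in B_N}\omega(n)\,\Psi(S_ny)=\lim_{i\to\infty}\E_{n\in B_N}a(n+t_i)\,\psi(n+t_i).
\]
Since $\psi a$ has mean $0$, the right-hand side tends to $0$ as $N\to\infty$, by \eqref{E:uniform}. Thus $c=0$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{S:proof}

We now carry out the splitting argument of \cite{AH}, with nilsequences as weights.

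\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:DFKS}]
It is enough to prove Theorem~\ref{T:main}, and we may assume that the $f_j$ are bounded by $1$. By Proposition~\ref{P:PET} with $p_0=0$, it suffices to show that $\cM_s\subseteq\cA_s$ for every $s\in\N_0$. This is clear for $s=0$. Let $s\ge1$, assume that $\cM_{s-1}\subseteq\cA_{s-1}$, and let $a(n)=\langle u_n,f\rangle$ be as in Definition~\ref{D:M}.

By Proposition~\ref{P:conv}, the mean $F_\psi=\E_{n\in\Z^L}\psi(n)u_n$ exists for every $s$-step nilsequence $\psi$. These means form a linear subspace $V$ of $L^2(\mu)$. Write $f=f'+f''$, with $f'$ in the closure of $V$ and $f''$ orthogonal to $V$.

The sequence $a''(n)=\langle u_n,f''\rangle$ belongs to $\cM_s$, because $\|f''\|\le1$. For every $s$-step nilsequence $\psi$, the mean of $\psi a''$ is $\langle F_\psi,f''\rangle=0$. So $a''$ is a nullsequence, by Proposition~\ref{P:null}.

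Next, \eqref{E:uniform} and the bound $\|u_n\|\le1$ give
\[
\langle u_n,F_\psi\rangle=\lim_{N\to\infty}\E_{h\in B_N}\overline{\psi(n+h)}\,\partial_hu(n)\qquad\text{uniformly in }n\in\Z^L.
\]
For each $h$, the sequence $\overline{\psi(\cdot+h)}$ is an $s$-step nilsequence, and $\partial_hu\in\cM_{s-1}\subseteq\cA_{s-1}\subseteq\cA_s$. By Lemma~\ref{L:closed}, the sequence $\langle u_n,F_\psi\rangle$ lies in $\cA_s$. The same is true of $a'(n)=\langle u_n,f'\rangle$, since
\[
\sup_{n\in\Z^L}|a'(n)-\langle u_n,F_\psi\rangle|\le\|f'-F_\psi\|
\]
can be made arbitrarily small. Hence $a=a'+a''\in\cA_s$.
\end{proof}

\section{Potential future directions}

For linear iterates, our proof gives the step $k$, as in \cite{BHK}. For higher degrees it gives the length of the PET induction, which grows very quickly because the number of polynomials may double at each stage. Section~\ref{S:proof} shows that any better bound in Proposition~\ref{P:PET} would improve the step in Theorem~\ref{T:main}.

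\begin{problem}
Determine the least $D(k,K)$ for which Theorem~\ref{T:main} holds. Is it also the least one for which Proposition~\ref{P:PET} holds?
\end{problem}

\end{document}
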